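\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the propagation of Gevrey regularity\\ for the Vlasov--Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dechicha's theorem on the propagation of $\frac1s$-Gevrey regularity for the Vlasov--Navier--Stokes system on $\TT^d\times\RR^d$ and $\RR^d\times\RR^d$. One first-order commutator estimate, common to both equations, gives an exponential bound on the Gevrey norm at an explicit radius. Shrinking the radius once more turns this, by convexity, into a bound by the Sobolev norm. The Sobolev norm is then controlled by the Lipschitz norm of the fluid velocity alone. The argument needs no assumption on the support in velocity, and it covers the analytic case $s=1$ at the same time.
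\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem and historical context}

Let $\Omega$ be $\TT^d$ or $\RR^d$. The Vlasov--Navier--Stokes system for a distribution of particles $f(t,x,v)$ and a fluid velocity $u(t,x)$, with $(x,v)\in\Omega\times\RR^d$, reads
\begin{equation}\label{VNS}
\left\{\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+\nabla_v\cdot[(u-v)f]=0,\\
&\partial_t u+u\cdot\nabla_x u-\Delta_x u+\nabla_x p=j_f-\rho_f u,\qquad \nabla_x\cdot u=0,\\
&(f,u)|_{t=0}=(f_0,u_0),
\end{aligned}\right.
\end{equation}
where $\rho_f=\int f\ud v$ and $j_f=\int vf\ud v$. It models a dilute spray that exchanges momentum with a viscous fluid through drag.

Weak solutions on the torus were constructed in \cite{BDGM}, and strong solutions for small data in \cite{CK}. The large-time behaviour was described in \cite{HMM}. More recently, \cite{BEH} developed a Sobolev theory with a continuation criterion for a multiphasic formulation of \eqref{VNS}. In \cite{WWYY}, weighted bounds on the derivatives of $f$ lead to three-dimensional regularity criteria that involve only the fluid.

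Energy estimates with an exponential Fourier weight and a time-dependent radius go back to Foias and Temam \cite{FT}. They were adapted to the Euler equations by Levermore and Oliver \cite{LO} and sharpened by Kukavica and Vicol \cite{KV}. Velozo Ruiz \cite{VR} carried the method over to the Vlasov--Poisson system, with tools from \cite{BMM}. Dechicha \cite{De} then showed that a solution of \eqref{VNS} with Gevrey data stays Gevrey as long as it exists in a Sobolev space, with quantitative bounds on the norms and on the radius.

The proof in \cite{De}, the only one we know of, expands the Gevrey commutator to second order in order to isolate $\|\nabla_xu\|_\infty$. It estimates nine resulting terms and defines the radius by a differential equation involving the unknown Gevrey norms. Its Sobolev estimate uses compact support in velocity, so the analytic case needs a separate argument. The purpose of this paper is to obtain the same bounds, and somewhat better ones, without any of these steps.

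\subsection{Notations, definitions and preliminaries}

We write $\xi=(k,\eta)$ for the frequency dual to $(x,v)$, and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. On the torus, integrals in $k$ are sums. For a function of $x$ alone we put $\eta=0$ and omit the integration in $\eta$. The Fourier transform is taken unitary; other normalizations do not affect the statements. A symbol and its Fourier multiplier are denoted by the same letter. The $L^2$ norm and scalar product are $\|\cdot\|$ and $(\cdot,\cdot)$.

Throughout, we fix
\[
s\in(0,1],\qquad \sigma>\tfrac d2+2,\qquad\text{an integer } M>\tfrac d2+1,
\]
and we gather the weighted copies of $f$ into the vector $F=(v^\alpha f)_{|\alpha|\le M}$.

\begin{definition}
For $\lambda\ge0$ and $m\ge 0$, set
\[
\|G\|_{\lambda,\sigma,s}=\big\|\jb{\xi}^\sigma e^{\lambda\jb{\xi}^s}\hat G\big\|,\qquad \|G\|_m=\big\|\jb{\xi}^m\hat G\big\|.
\]
The weighted norms of \cite{VR,De} are $\|f\|_{\lambda,\sigma,M,s}=\|F\|_{\lambda,\sigma,s}$ and $\|f\|_{\sigma,M}=\|F\|_\sigma$. A \emph{Sobolev solution} on $[0,T)$, $T\le\infty$, is a distributional solution of \eqref{VNS} with $F,u\in C([0,T);H^\sigma)$. As usual, the pressure is eliminated by the Leray projector $\mathbb P$.
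\end{definition}

\noindent\textbf{The transport equation.} Let $b=(v,u-v)$. The Vlasov equation gives
\[
(\partial_t+b\cdot\nabla_{x,v})(v^\alpha f)=(d-|\alpha|)\,v^\alpha f+\sum_i\alpha_i\,u_i\,v^{\alpha-e_i}f .
\]
Hence, for a constant matrix $L$,
\begin{equation}\label{eqF}
\partial_tF+b\cdot\nabla_{x,v}F=LS,\qquad\text{where } S=(F,\,u\otimes F).
\end{equation}
The force on the fluid is also linear in $S$. Indeed $f=\big(\sum_{|\alpha|\le M} v^{2\alpha}\big)^{-1}\sum_{|\alpha|\le M} v^\alpha F_\alpha$, so
\begin{equation}\label{force}
j_f-\rho_fu=\int_{\RR^d}\omega(v)S\ud v,\qquad |\omega(v)|\lesssim\jb{v}^{1-M}\in L^2(\RR^d),
\end{equation}
for a fixed matrix function $\omega$.

\medskip
\noindent\textbf{The energy inequality.} From now on $G$ stands for either $F$ or $u$. Accordingly, $u\cdot\nabla G$ means $u\cdot\nabla_vF$ or $u\cdot\nabla_xu$, and we put $\nu_F=0$, $\nu_u=1$. All our energy estimates come from the following lemma.

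\begin{lemma}\label{energy}
Let $A(t,\xi)\ge1$ be $C^1$ in $t$, and even and smooth in $\xi$ with polynomially bounded derivatives. Assume that $A(t,k,0)\le A(t,k,\eta)$ and that $A+|\partial_tA|+|\xi||\nabla_\xi A|\lesssim\jb{\xi}^m$ locally uniformly in $t$. Let $(f,u)$ be a Sobolev solution with $F,u\in C_tH^m$, such that $AS$ and $[A,u\cdot\nabla]G$ are locally bounded in time with values in $L^2$. Then
\begin{align}
\frac12\ddt\|AG\|^2+\nu_G\|\nabla_xAG\|^2\le{}&\int\big(\partial_tA+2|\xi||\nabla_\xi A|\big)A|\hat G|^2\ud\xi\notag\\
&+\big|([A,u\cdot\nabla]G,AG)\big|+C\|AS\|\,\|AG\|,\label{EI}
\end{align}
where $C$ depends only on $d$ and $M$.
\end{lemma}

\begin{proof}
In Fourier variables, $v\cdot\nabla_x-v\cdot\nabla_v$ becomes $(\eta-k)\cdot\nabla_\eta+d$. Its commutator with $A$ is therefore the multiplier $A_1=(\eta-k)\cdot\nabla_\eta A$, and $|A_1|\le2|\xi||\nabla_\xi A|$. By \eqref{eqF}, the function $H=AF\in C_tL^2$ solves
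\[
\partial_tH+b\cdot\nabla_{x,v}H=R:=(\partial_tA+A_1)F-[A,u\cdot\nabla]F+LAS\in L^\infty_{\rm loc}L^2 .
\]
The field $b$ is Lipschitz with divergence $-d$. Changing variables along its flow gives $\frac12\ddt\|H\|^2=-\frac d2\|H\|^2+(R,H)$, which implies \eqref{EI}.

Similarly, $H=Au\in C_tL^2$ is divergence free and solves
\[
\partial_tH-\Delta_xH=\mathbb P(R-u\cdot\nabla_xH),\qquad R:=(\partial_tA)u-[A,u\cdot\nabla]u+A(j_f-\rho_fu).
\]
By \eqref{force}, Cauchy--Schwarz in $v$ and $A(t,k,0)\le A(t,k,\eta)$, we have $\|A(j_f-\rho_fu)\|\lesssim\|AS\|$. Since $u$ is bounded and divergence free, the right-hand side of this heat equation lies in $L^2_{\rm loc}H^{-1}$. So $H\in L^2_{\rm loc}H^1$, and we may test the equation with $H$. As $(u\cdot\nabla_xH,H)=0$, we obtain \eqref{EI}.
\end{proof}

\subsection{Main results}

Given a Sobolev solution, set
\[
Y(t)=1+\|f(t)\|_{\sigma,M}+\|u(t)\|_\sigma,\qquad
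h(t)=\exp\Big[\int_0^t\big(1+\|u(\tau)\|_{W^{1,\infty}}\big)\ud\tau\Big].
\]

\begin{theorem}[Propagation of Gevrey regularity and analyticity]\label{main}
Let $(f,u)$ be a Sobolev solution on $[0,T)$ such that, for some $\lambda_0>0$,
\[
E_0:=\|f_0\|_{\lambda_0,\sigma,M,s}+\|u_0\|_{\lambda_0,\sigma,s}<\infty .
\]
There are positive constants $K,C_0,C$, depending only on $d,s,\sigma,M,\lambda_0,E_0$, such that with
\begin{equation}\label{radius}
\lambda(t)=\lambda_0\exp\Big[-2K\int_0^tY(\tau)\ud\tau\Big]
\end{equation}
we have, for all $t\in[0,T)$, the bound $Y(t)^2\le Ch(t)^{C_0}$ and
\begin{align}
\|f(t)\|_{\lambda(t),\sigma,M,s}&\le\|f_0\|_{\lambda_0,\sigma,M,s}+C\int_0^th(\tau)^{C_0}\ud\tau,\label{mainf}\\
\|u(t)\|_{\lambda(t),\sigma,s}&\le\|u_0\|_{\lambda_0,\sigma,s}+C\int_0^th(\tau)^{C_0}\ud\tau.\label{mainu}
\end{align}
\end{theorem}

This contains the main theorem of \cite{De}, which we now state. Here $\|f\|_{\infty,M}^2=\sum_{|\alpha|\le M}\|v^\alpha f\|_\infty^2$.

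\begin{corollary}[{\cite[Theorem 1.4]{De}}]\label{cor}
Let $s\in(0,1)$, $\lambda_0>0$, $\sigma>\frac d2+\frac s2+2$ and $M>\frac d2+1$. Suppose that $E_0<\infty$ and that $f_0$ is compactly supported in velocity. Let $(f,u)$ be the Sobolev solution on its maximal interval $[0,T_{\max})$. There are a radius $\lambda(t)$ and constants $C_0,\dots,C_3$, depending only on the data and the parameters, such that on $[0,T_{\max})$
\begin{align*}
\|f\|_{\lambda,\sigma,M,s}&\le C_1(1+t)g(t),\\
\|u\|_{\lambda,\sigma,s}&\le\Big(\|u_0\|_{\lambda_0,\sigma,s}+C_2\int_0^t(1+\tau)g(\tau)\ud\tau\Big)\exp\Big[C_2\int_0^tg(\tau)\ud\tau\Big],\\
\lambda(t)&\ge(2C_3t+\lambda_0^{-1})^{-1}\exp\Big[-C_3\int_0^t\big(1+\|u\|_\sigma+\|f\|_{\sigma,M}\big)\ud\tau\Big],
\end{align*}
where $g(t)=\exp\big[C_0\int_0^t(\|u\|_{W^{1,\infty}}+\|\rho_f\|_\infty+\|f\|_{\infty,M}^2+1)\ud\tau\big]$.
\end{corollary}

\noindent\textbf{Comments.}
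\begin{enumerate}
\item As in \cite{De}, the Sobolev solution is taken as given. The proof applies to any such solution, and uses neither its uniqueness nor the sign of $f$.
\item Theorem \ref{main} allows $s=1$ and has no support assumption. The quantities $\|\rho_f\|_\infty$ and $\|f\|_{\infty,M}$ no longer appear, and the bound on $u$ has one exponential fewer.
\item In particular, if $T<\infty$ and $\int_0^T\|u\|_{W^{1,\infty}}\ud t<\infty$, then the solution stays bounded on $[0,T)$ in a Gevrey space of fixed positive radius.
\end{enumerate}

\subsubsection*{Idea of the proof and outline of the paper}

Two observations shorten the proof. The first is that a crude Gevrey estimate suffices. Put $\theta=\exp(-K\int_0^tY)$. The mean value theorem is enough to bound the Gevrey norm at radius $\lambda_0\theta$ by $E_0/\theta$. The convexity inequality $e^{\theta y}\le1+\theta e^y$ then bounds the norm at radius $\lambda_0\theta^2$ by $Y+E_0$. So there is no need to extract $\|\nabla_xu\|_\infty$ from the Gevrey commutator.

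The second observation concerns the bound on $Y$. Gevrey solutions are smooth, so we may estimate a Sobolev norm of even integer order. The one troublesome term is that norm of $u$ times a coefficient, and the characteristics bound this coefficient by a power of $h$. Viscosity absorbs the term at high frequencies, and the $L^2$ estimate controls it at low frequencies.

The individual tools are not new. The decreasing radius and the use of $e^y\le1+ye^y$ come from the line of work \cite{FT,LO,KV,VR,De}. The two cases in Lemma \ref{symbol} are an elementary form of the paraproduct splitting in \cite{BMM}. A pointwise norm of $\nabla_vf$ already enters the Sobolev estimate of \cite{VR}, and viscosity is used in that of \cite{De}. Bounds on $f$ and its gradient in terms of $\int\|u\|_{W^{1,\infty}}$ are standard; compare \cite{HMM,WWYY}. No result of these papers is used below. Apart from textbook facts, we rely only on the Gagliardo--Nirenberg inequality \eqref{GN}.

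Section \ref{sec:sob} bounds the Sobolev norms of smooth solutions. Section \ref{sec:gev} proves the Gevrey estimate, independently of Section \ref{sec:sob}, and then combines the two.

\section{Sobolev estimates}\label{sec:sob}

The aim of this section is the following bound.

\begin{proposition}[Sobolev estimates for VNS]\label{sob}
Let $(f,u)$ be a solution with $F,u\in C([0,T);H^m)$ for every $m$, and let $n\ge d+2$ be an even integer. Then
\[
\|F(t)\|_n+\|u(t)\|_n\le Ch(t)^C\qquad\text{on }[0,T),
\]
where $C$ depends only on $d,M,n$ and an upper bound for $\|F_0\|_n+\|u_0\|_n$.
\end{proposition}

We keep these assumptions throughout the section, and all constants have the dependence just stated. We write $a=1+\|u\|_{W^{1,\infty}}$, so that $h'=ah$ and $h\ge e^t$.

\subsection{Low-order estimates}

\begin{lemma}\label{low}
Let $P=|F|+|\nabla_{x,v}F|$ and $\Phi(t)=\big\|\sup_xP(t,x,\cdot)\big\|_{L^2_v}$. Then $\|u\|+\Phi\le Ch^C$.
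\end{lemma}

\begin{proof}
Since $\|S\|\lesssim a\|F\|$, Lemma \ref{energy} with $A=1$ gives $\ddt(\|F\|^2+\|u\|^2)\lesssim a(\|F\|^2+\|u\|^2)$. The bound on $\|u\|$ follows.

By \eqref{eqF} and its gradient, $(F,\nabla_{x,v}F)$ solves a linear differential equation with coefficients $O(a)$ along each trajectory of $b$. If the trajectory through $(x,v)$ at time $t$ starts from $(X,V)$ at time $0$, then
\[
P(t,x,v)\le Ch(t)^CP(0,X,V).
\]
Along this trajectory, $e^\tau$ times the velocity has derivative $e^\tau u$. Hence
\[
|V-e^tv|\le\int_0^te^\tau\|u\|_\infty\ud\tau\le\int_0^tha\ud\tau=h(t)-1 .
\]
Let $Q(v')=\sum_{|\gamma|\le d+2}\int_\Omega|\partial_{x,v}^\gamma F_0(x,v')|^2\ud x$. The embedding $H^{d+1}\subset L^\infty$ on the $2d$-dimensional unit ball centred at $(X,V)$ gives
\[
P(0,X,V)^2\lesssim\int_{|v'-e^tv|\le h(t)}Q(v')\ud v' .
\]
The right-hand side does not depend on $x$. Its integral in $v$ is at most $Ch(t)^d\|F_0\|_{d+2}^2$.
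\end{proof}

\subsection{Sobolev estimates for VNS and proof of Proposition \ref{sob}}

The Gagliardo--Nirenberg inequality \cite{Ni} states that, for integers $0\le i\le m$ with $m\ge1$ and for $q\in H^m(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{GN}
\|\nabla^iq\|_{L^{2m/i}}\lesssim\|q\|_\infty^{1-i/m}\|q\|_m^{i/m}.
\end{equation}
It implies the classical commutator estimate (see \cite{KM})
\begin{equation}\label{moser}
\|[\partial_x^\beta,u]q\|\lesssim\|\nabla u\|_\infty\|q\|_{n-1}+\|u\|_n\|q\|_\infty,\qquad|\beta|=n.
\end{equation}
Indeed, with $m=n-1$, each term of the Leibniz expansion is bounded pointwise by some $C|\nabla^i\nabla u||\nabla^{m-i}q|$. By H\"older's inequality and \eqref{GN}, its $L^2$ norm is at most a constant times $(\|\nabla u\|_\infty\|q\|_m)^{1-i/m}(\|\nabla u\|_m\|q\|_\infty)^{i/m}$.

\begin{proof}[Proof of Proposition \ref{sob}]
Take $A=1+|k|^n+|\eta|^n$. It is comparable to $\jb{\xi}^n$, and $|\xi||\nabla_\xi A|\le nA$. Only its middle term, the differential operator $(-\Delta_x)^{n/2}$, fails to commute with multiplication by $u(x)$. Apply \eqref{moser} to $q=\nabla_xu$. Apply it also to $q=\nabla_vF(\cdot,v)$ and $q=F(\cdot,v)$, and take the $L^2$ norm in $v$. Since $A(u\otimes F)=u\otimes AF+[A,u\,\otimes]F$, we get
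\[
\|[A,u\cdot\nabla]u\|\lesssim a\|Au\|,\qquad
\|[A,u\cdot\nabla]F\|+\|AS\|\lesssim a\|AF\|+\Phi\|Au\| .
\]
For $Z=\|AF\|^2+\|Au\|^2$, Lemma \ref{energy} and Young's inequality now give
\[
\tfrac12Z'+\|\nabla_xAu\|^2\le CaZ+\Phi^2\|Au\|^2 .
\]
Separating the frequencies $|k|\ge\Phi$ from the frequencies $|k|<\Phi$, we have
\[
\Phi^2\|Au\|^2\le\|\nabla_xAu\|^2+\Phi^2(1+\Phi^n)^2\|u\|^2 .
\]
By Lemma \ref{low}, it follows that $Z'\le CaZ+Ch^C$. Gronwall's lemma and $t\le h(t)$ yield $Z\le Ch^C$.
\end{proof}

\section{Gevrey estimates for VNS}\label{sec:gev}

We now bound the Gevrey norm by the Sobolev norm.

\begin{proposition}[Gevrey estimates for VNS]\label{gev}
Under the assumptions of Theorem \ref{main}, there is $K=K(d,\sigma,M,\lambda_0,E_0)$ such that, with $\lambda$ given by \eqref{radius} and for $G=F$ or $u$,
\begin{equation}\label{gevbound}
\|G(t)\|_{\lambda(t),\sigma,s}\le\|G(0)\|_{\lambda_0,\sigma,s}+\frac K2(1+E_0)\int_0^tY(\tau)^2\ud\tau\qquad\text{on }[0,T).
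\end{equation}
\end{proposition}

In this section, implicit constants depend only on $d,\sigma,M$.

\subsection{Preliminary inequalities}

The Gevrey norms are not yet known to be finite, so we truncate the exponent. For $\eps>0$, let
\[
\varphi(r)=\frac{r^s}{1+\eps r^s},\qquad r\ge0 .
\]
This function is bounded, increasing and concave, and it vanishes at $0$. Hence it is subadditive and $r\varphi'(r)\le\varphi(r)$. For $\mu\ge0$ and $r\ge1$, define
\[
A(r)=r^\sigma e^{\mu\varphi(r)},\qquad W(r)=re^{\mu\varphi(r)},\qquad B(r)=(1+\mu\varphi(r))^{1/2}.
\]
Then
\begin{equation}\label{Aprime}
0\le rA'(r)\le\sigma B(r)^2A(r).
\end{equation}

\begin{lemma}\label{symbol}
If $r,y,z\ge1$ and $|r-y|\le z$, then
\begin{align}
A(r)&\lesssim A(y)W(z)+A(z)W(y),\label{prod}\\
y\,|A(r)-A(y)|&\lesssim B(r)B(y)A(y)W(z)+A(z)W(y).\label{comm}
\end{align}
\end{lemma}

\begin{proof}
For $1\le r'\le y+z$, subadditivity gives
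\begin{equation}\label{sub}
A(r')\le2^\sigma\max(y,z)^\sigma e^{\mu\varphi(y)}e^{\mu\varphi(z)} .
\end{equation}
This proves \eqref{prod}. If $y\le2z$, it also shows that $yA(r)+yA(y)\lesssim A(z)W(y)$, which proves \eqref{comm} in that case.

If $y>2z$, every $r'$ between $r$ and $y$ satisfies $y/2\le r'\le2\min(r,y)$. In particular $B(r')^2\le2B(r)B(y)$. By \eqref{Aprime} and \eqref{sub},
\[
yA'(r')\lesssim B(r)B(y)A(y)e^{\mu\varphi(z)} .
\]
Since $|r-y|\le z$, the mean value theorem gives \eqref{comm}.
\end{proof}

\subsection{Gevrey estimates for the two equations}

Let $\mu=\mu(t)>0$ be $C^1$. We regard $A,W,B,\varphi$ as Fourier multipliers by evaluating them at $r=\jb{\xi}$, and we set
\[
E=\|AF\|+\|Au\|,\qquad w=Y+\mu E .
\]
Because $\varphi$ is bounded, $E$ is finite and continuous on $[0,T)$ for any Sobolev solution.

\begin{lemma}\label{diffineq}
There is $C_*=C_*(d,\sigma,M)$ such that, for $G=F$ or $u$,
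\begin{equation}\label{DI}
\frac12\ddt\|AG\|^2\le(\dot\mu+C_*w\mu)\|\varphi^{1/2}AG\|^2+C_*wE\,\|AG\| .
\end{equation}
\end{lemma}

\begin{proof}
From $e^y\le1+ye^y$ and $\varphi(\jb{\xi})\le\jb{\xi}$ we get $\jb{k}^{\sigma-2}W\le\jb{\xi}^\sigma+\mu A$. As $\sigma-2>\frac d2$, Cauchy--Schwarz in $k$ gives
\begin{equation}\label{wiener}
\|W\hat G\|_{L^1_kL^2_\eta}\lesssim\|G\|_\sigma+\mu\|AG\|\le w .
\end{equation}
For $G=u$, the left-hand side means $\|W\hat u\|_{L^1_k}$.

Multiplication by $u$ is a convolution in $k$ alone, which we denote by $*$. Apply Lemma \ref{symbol} with $r=\jb{(k,\eta)}$, $y=\jb{(k-\ell,\eta)}$ and $z=\jb{\ell}$, where $\ell$ is the frequency of $u$. The gradient in $u\cdot\nabla G$ contributes a factor at most $y$. Therefore
\begin{align*}
\big|\mathcal F\big(A(u\otimes F)\big)\big|&\lesssim|W\hat u|*|A\hat F|+|A\hat u|*|W\hat F|,\\
\big|\mathcal F\big([A,u\cdot\nabla]G\big)\big|&\lesssim B\,\big(|W\hat u|*|BA\hat G|\big)+|A\hat u|*|W\hat G| .
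\end{align*}
Use Young's inequality $L^1_k*L^2_k\subset L^2_k$, with the factor carrying $W$ placed in $L^1_k$, together with Minkowski's inequality in $\eta$. By \eqref{wiener}, we obtain
\[
\|AS\|\lesssim wE,\qquad
\big|([A,u\cdot\nabla]G,H)\big|\lesssim w\big(\|BAG\|\,\|BH\|+E\|H\|\big)\quad\text{for all }H\in L^2 .
\]
Since $B$ is bounded, Lemma \ref{energy} applies with $m=\sigma$. There $\partial_tA=\dot\mu\varphi A$, and $|\xi||\nabla_\xi A|\le\sigma B^2A$ by \eqref{Aprime}. Taking $H=AG$ above, and recalling that $w\ge1$, we find
\[
\frac12\ddt\|AG\|^2\le\dot\mu\|\varphi^{1/2}AG\|^2+Cw\big(\|BAG\|^2+E\|AG\|\big).
\]
Finally, $\|BAG\|^2=\|AG\|^2+\mu\|\varphi^{1/2}AG\|^2$ and $\|AG\|\le E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gev}]
Set
\[
K=2C_*(2+\lambda_0E_0),\qquad\theta(t)=\exp\Big[-K\int_0^tY\ud\tau\Big].
\]
Let $\mu$ be either $\lambda_0\theta$ or $\lambda=\lambda_0\theta^2$. In both cases $\mu(0)=\lambda_0$, $\mu\le\lambda_0\theta$ and $\dot\mu\le-KY\mu$.

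Initially $\mu E\le\lambda_0E_0$. On any interval $[0,t_*]$ where $\mu E\le1+\lambda_0E_0$, we have $C_*w\le KY/2$, so the first term on the right of \eqref{DI} is nonpositive. On that interval, therefore,
\begin{equation}\label{integral}
\|AG(t)\|\le\|G(0)\|_{\lambda_0,\sigma,s}+\frac K2\int_0^tYE\ud\tau .
\end{equation}
Adding the inequalities for $F$ and $u$ and applying Gronwall's lemma gives $E\le E_0/\theta$. Thus $\mu E\le\lambda_0E_0$ on $[0,t_*]$, which is strictly better than what was assumed. By continuity, \eqref{integral} and $\theta E\le E_0$ hold on all of $[0,T)$.

Neither $K$ nor $\mu$ depends on $\eps$. Letting $\eps\downarrow0$, monotone convergence shows that both inequalities hold for the untruncated norms at radius $\mu$. For $\mu=\lambda_0\theta$, the second one reads
\[
\theta\big(\|F\|_{\lambda_0\theta,\sigma,s}+\|u\|_{\lambda_0\theta,\sigma,s}\big)\le E_0 .
\]
Since $0<\theta\le1$, convexity gives $e^{\theta y}\le1+\theta e^y$. With $y=\lambda_0\theta\jb{\xi}^s$, this yields $\|G\|_{\lambda,\sigma,s}\le\|G\|_\sigma+\theta\|G\|_{\lambda_0\theta,\sigma,s}$. Hence
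\begin{equation}\label{key}
\|F\|_{\lambda,\sigma,s}+\|u\|_{\lambda,\sigma,s}\le Y+E_0\le(1+E_0)Y .
\end{equation}
Inserting \eqref{key} into \eqref{integral} with $\mu=\lambda$ proves \eqref{gevbound}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gev}, $F$ and $u$ are locally bounded in time in every $H^m$. They are continuous in $L^2$, so by interpolation they are continuous in every $H^m$. Fix an even integer $n\ge\max(\sigma,d+2)$. Since $\|F_0\|_n+\|u_0\|_n\le C(n,s,\lambda_0)E_0$, Proposition \ref{sob} gives $Y^2\le Ch^{C_0}$. Substituting this into \eqref{gevbound} proves \eqref{mainf} and \eqref{mainu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} with $T=T_{\max}$. We have $1\le h^{C_0}\le g$, and $g$ is nondecreasing. So \eqref{mainf} gives $\|f\|_{\lambda,\sigma,M,s}\le E_0+Ctg(t)$, which implies the first bound. The second follows directly from \eqref{mainu} with $C_2=C$. The third follows from \eqref{radius} with $C_3=2K$.
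\end{proof}

\noindent\textbf{Comment.} The upper bounds for $s=1$ are stated in a different form in \cite[Theorem 1.6]{De}. When $f_0\not\equiv0$, that form also follows from Theorem \ref{main}. Let $I(t)=\int_0^t(1+\|u\|_\sigma)\ud\tau$. Then $h^{C_0}\le e^{CI}$ and $I'\ge1$, so $\int_0^th^{C_0}\ud\tau\le (e^{CI}-1)/C$. By Bernoulli's inequality, \eqref{mainf} gives
\[
\|f\|_{\lambda,\sigma,M,1}\le\|f_0\|_{\lambda_0,\sigma,M,1}\,e^{C_4I(t)} .
\]
Moreover $\|f(t)\|=e^{dt/2}\|f_0\|$, so $1\le C\|f\|_{\sigma,M}\le C\|f\|_{\lambda,\sigma,M,1}$. Using this in \eqref{mainu} gives
\[
\|u\|_{\lambda,\sigma,1}\le\Big(\|u_0\|_{\lambda_0,\sigma,1}+C_5\int_0^t\|f\|_{\lambda,\sigma,M,1}\ud\tau\Big)\exp\Big[C_5\int_0^t\big(\|u\|_\sigma+\|f\|_{\sigma,M}\big)\ud\tau\Big],
\]
with $C_4$ and $C_5$ depending only on the data and the parameters.

\end{document}
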